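\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ideal}[1]{\langle #1 \rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}
\title{Semilinear clannish algebras and derived nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10; Secondary 15A04, 16S36.}
\keywords{String algebra, Clannish algebra, Filtered vector space, Net}

\begin{abstract}
We give a short proof of the theorem of Bennett-Tennenhaus and Crawley-Boevey which classifies the finite-dimensional indecomposable modules for a semilinear clannish algebra. We view a module as a collection of filtered vector spaces whose graded pieces are glued together, and pass repeatedly to the associated graded spaces. The quadratic polynomials attached to special loops need not have non-zero constant term, so we also prove their conjecture that this hypothesis can be omitted.
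\end{abstract}

\maketitle

\section{Introduction}
We give a short proof of the classification of finite-dimensional indecomposable modules for `semilinear clannish algebras'. Both the algebras and the classification are due to Bennett-Tennenhaus and Crawley-Boevey \cite{BTCB}. The class contains the string algebras of Butler and Ringel \cite{BR} and the clannish algebras of Crawley-Boevey \cite{CB89}, and it allows arrows to act semilinearly. Here an additive map $\theta$ between left vector spaces is \emph{$\sigma$-semilinear} if $\theta(\lambda v)=\sigma(\lambda)\theta(v)$ for all scalars $\lambda$.

Fix a division ring $K$, a finite quiver $Q$ with vertex set $Q_0$, and an automorphism $\sigma_a$ of $K$ for every arrow $a$. In the semilinear path algebra $K_{\boldsymbol\sigma}Q$ the paths, composed from right to left, form a left $K$-basis, the trivial paths $e_\ell$ commute with $K$, and $a\lambda=\sigma_a(\lambda)a$. Some loops are declared \emph{special}, and the remaining arrows are \emph{ordinary}. Each special loop $s$ comes with a polynomial $q_s=x^2-\beta_sx+\gamma_s$ in the skew polynomial ring $K[x;\sigma_s]$. Finally, $Z$ is a set of paths of length at least two, each beginning and ending with an ordinary arrow and not containing the square of a special loop. Let $R$ be the quotient of $K_{\boldsymbol\sigma}Q$ by the relations $r=0$ for $r\in Z$, and $s^2=\beta_ss-\gamma_se_\ell$ for $s$ a special loop at $\ell$. It is a \emph{semilinear clannish algebra} if
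\begin{itemize}
\item[(1)] no vertex is the head of three arrows or the tail of three arrows, and
\item[(2)] for each ordinary arrow $a$, at most one path $ca$ and at most one path $ac$ of length two lie outside $Z$.
\end{itemize}
One calls $R$ \emph{normally bound} if each $q_s$ is \emph{normal}, that is, generates the same left and right ideal. One says that $R$ is \emph{of semisimple type} if each $q_s$ is \emph{semisimple}, that is, $K[x;\sigma_s]/\ideal{q_s}$ is a semisimple artinian ring. In Section~\ref{s:prelim} we recall the strings and bands $w$, the rings $R_w$ and the $R$-$R_w$-bimodules $M(C_w)$. Dimensions are always taken over $K$.

\begin{maintheorem}
Suppose that the semilinear clannish algebra $R$ is normally bound and of semisimple type, and let $\Omega$ contain one string or band from each equivalence class. Then
\[
(w,V)\mapsto M(C_w)\otimes_{R_w}V
\]
is a bijection from the pairs consisting of $w\in\Omega$ and an isomorphism class of finite-dimensional indecomposable $R_w$-modules $V$ to the isomorphism classes of finite-dimensional indecomposable $R$-modules.
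\end{maintheorem}

This is the Main Theorem of \cite{BTCB}, except that there $R$ must also be \emph{of non-singular type}, meaning that all $\gamma_s\neq0$. It is conjectured in \cite[\S2.3]{BTCB} that this condition is superfluous. Hansper \cite{Han} had treated clannish algebras with all $q_s=x^2-x$.

The proof in \cite{BTCB}, the only earlier one in this generality that we know of, uses functorial filtrations, in the tradition of Gelfand and Ponomarev \cite{GP}, Ringel \cite{Rin} and Crawley-Boevey \cite{CB88,CB89}. It needs a calculus of semilinear relations, a theorem on reorienting special letters, splitting lemmas for the two kinds of bands, and an evaluation of the functors on the listed modules. Muller and Yu \cite{MY} have recently given a self-contained account, also based on relations, for two semilinear operators which annihilate each other. A second tradition is the reduction of self-reproducing matrix problems, due to Nazarova and Roiter \cite{NR} and developed by Bondarenko \cite{Bon} and Deng \cite{Deng}.

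Our proof belongs to the second tradition. It is closest to the treatment by Haiden, Katzarkov and Kontsevich \cite[\S4.2]{HKK}, from which we take the notion of a `net' and the aim of expressing every representation as a direct image of one with trivial filtrations. Their nets are linear, and have nothing corresponding to special loops. We allow semilinear maps and special loops, and use a single reduction step, which replaces all the filtered spaces at once by their graded pieces. The result is a representation of a `derived net'. This net has the same words as the original one, and the lexicographic rule of \cite{CB88,CB89} for orienting special letters is unchanged (Lemma~\ref{l:routes}). One lifting argument shows that the step loses no information (Proposition~\ref{p:derive}). After finitely many steps the filtrations are trivial, and the classification can be read off.

None of the four ingredients of \cite{BTCB} listed above is needed, and strings and bands are not distinguished until the answer is translated into the notation of the Main Theorem. We use the definitions of \cite{BTCB}, but none of its results. Two examples are given in Section~\ref{s:examples}.

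\section{Preliminaries}\label{s:prelim}
\subsection{Quadratic polynomials}
Let $q=x^2-\beta x+\gamma$ be normal in $K[x;\sigma]$. Then, for $\lambda\in K$,
\begin{equation}\label{e:normal}
\beta\lambda=\sigma(\lambda)\beta,\qquad \gamma\lambda=\sigma^2(\lambda)\gamma,\qquad \sigma(\beta)=\beta,\qquad\sigma(\gamma)=\gamma .
\end{equation}
Indeed, $q\lambda$ is a left multiple of $q$, so it equals $\sigma^2(\lambda)q$, and this gives the first two equations. Taking $\lambda=\beta$ gives the third. Then $xq-qx=(\sigma(\gamma)-\gamma)x$ is a left multiple of $q$, so it is zero.

The ring $S=K[x;\sigma]/\ideal{q}$ has $1,x$ as a left and as a right $K$-basis. An $S$-module is a $K$-space with a $\sigma$-semilinear operator $\xi$ satisfying $\xi^2=\beta\xi-\gamma$. The next lemma is the usual averaging construction for a Frobenius extension. An expression of the same shape occurs in \cite[\S3.6]{BTCB}.

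\begin{lemma}\label{l:average}
If $h$ is a $\sigma^{-1}$-semilinear map between $S$-modules, then $\xi h+h\xi-\beta h$ is $S$-linear.
\end{lemma}

\begin{proof}
By \eqref{e:normal}, each of the three terms is $K$-linear, and $\xi$ and $h$ commute with multiplication by $\beta$ and $\gamma$. So the commutator of $\xi$ with the given map is $(\xi^2-\beta\xi)h-h(\xi^2-\beta\xi)=-\gamma h+h\gamma=0$.
\end{proof}

\subsection{Words, strings and bands}\label{s:words}
An ordinary arrow $a$ gives a \emph{direct letter} $a$ and an \emph{inverse letter} $a^{-1}$, whose \emph{heads} are the head and the tail of $a$ respectively. A special loop $s$ gives a \emph{$*$-letter} $s^*$, whose head is the vertex of $s$. Inversion of letters, written $c\mapsto\bar c$, exchanges $a$ with $a^{-1}$ and fixes $s^*$.

As in \cite[\S2.4]{BTCB}, each letter is given a \emph{sign} $\pm1$, so that two distinct letters with the same head and sign are always of the form $b^{-1}$ and $a$ with $ba\in Z$. Conditions (1) and (2) make this possible. Let $E_R=Q_0\times\{\pm1\}$, with the involution $\overline{(\ell,\epsilon)}=(\ell,-\epsilon)$, and let $p(c)\in E_R$ record the head and sign of $c$.

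For each $\alpha\in E_R$ not of the form $p(s^*)$ we add a symbol $o_\alpha$, called a \emph{stop}, with $\bar o_\alpha=o_\alpha$ and $p(o_\alpha)=\alpha$. Let $L_R$ be the set of letters and stops. A fibre of $p:L_R\to E_R$ is either a single $*$-letter, or consists of a stop, at most one direct letter $a$ and at most one inverse letter $b^{-1}$. We order it by $a<o_\alpha<b^{-1}$.

A \emph{route} is a sequence $u=(u_i)_{i\in\Z}$ in $L_R$ such that
\begin{equation}\label{e:route}
p(u_{i+1})=\overline{p(\bar u_i)}\quad\text{for all $i$.}
\end{equation}
Its shifts are given by $u[n]_i=u_{n+i}$, and we write
\[
u_{>i}=(u_{i+1},u_{i+2},\dots),\qquad \bar u_{\le i}=(\bar u_i,\bar u_{i-1},\dots).
\]
Two such half-routes which start in the same fibre of $p$ are compared lexicographically. This makes sense because, by \eqref{e:route}, the first terms at which they differ again lie in one fibre.

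A \emph{word} is a finite or $\Z$-indexed sequence of letters satisfying \eqref{e:route}. There is also a trivial word $1_\alpha$ for each $\alpha\in E_R$. The inverse $w^{-1}$ is obtained by reversing $w$ and inverting its letters, and $1_\alpha^{-1}=1_{\bar\alpha}$. Words are \emph{equivalent} if they are related by inversion and shifts. A finite word $w=w_1\dots w_n$ is \emph{end-admissible} if no $*$-letter can be added at either end. This says that there are stops $o,o'$ such that $o\,w\,o'$ satisfies \eqref{e:route}, where for $w=1_\alpha$ we require $o'=o_\alpha$. In this case we form the periodic route
\[
\hat w=\dots o\,w\,o'\,w^{-1}\,o\,w\,o'\,w^{-1}\dots,\qquad \hat w_0=o,\quad \hat w_{n+1}=o'.
\]
If $w$ is a periodic $\Z$-indexed word we put $\hat w=w$. We call words of these two kinds \emph{complete}.

For a path $r$, let $r^*$ be the sequence of letters obtained by changing each special loop $s$ to $s^*$. A word $w$ is \emph{relation-admissible} if no $r^*$ with $r\in Z$ occurs in $w$ or $w^{-1}$. A complete relation-admissible word is a \emph{string} if it is finite, and a \emph{band} otherwise.

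Let $w$ be complete, and regard $\hat w_i$ as a label on the edge joining the integers $i-1$ and $i$. Let $G_w$ be the group of translations and reflections of $\Z$ which preserve the labelling, where a reflection is required to invert the labels. Consecutive terms of a route are never mutually inverse, so the reflections in $G_w$ are centred on edges. If the edge labelled $\hat w_i$ is such a centre, we call $i$ a \emph{symmetry}; then $\hat w_i$ is a stop or a $*$-letter.

Since $\hat w$ is periodic, $G_w$ is generated either by a translation or by the reflections at two consecutive symmetries. For finite $w$, the two end stops are at symmetries, and a reflection centred between them must exchange them. So there are four types, and in each the set $J_w$ below is a fundamental domain for $G_w$.
\begin{itemize}
\item[(a)] $w$ has finite length $n$ and $w\neq w^{-1}$. Here $J_w=\{0,\dots,n\}$.
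\item[(b)] $w=w^{-1}$ has length $2k+1$, with $w_{k+1}=s^*$. Here $J_w=\{0,\dots,k\}$.
\item[(c)] $w$ is periodic with least period $n$ and has no symmetry. Here $J_w=\{0,\dots,n-1\}$.
\item[(d)] $w$ is periodic with consecutive symmetries $-m\le0<k+1$, where $w_{-m}=t^*$ and $w_{k+1}=s^*$. Here $J_w=\{-m,\dots,k\}$.
\end{itemize}
For relation-admissible $w$, these are the asymmetric strings, symmetric strings, asymmetric bands and symmetric bands.

\subsection{Parameterizing rings and the bimodules $M(C_w)$}\label{s:bimodules}
Let $w$ be complete. Put $I=\{0,\dots,n\}$ if $w$ has finite length $n$, and $I=\Z$ otherwise. For $i\in I$ let $\ell_i$ be the vertex in $p(\hat w_{i+1})$. The quiver $Q_w$ has vertex set $I$, and one labelled arrow for each letter $w_i$.
\begin{itemize}
\item If $w_i=a$ the arrow is $i\xrightarrow{a}i-1$, and if $w_i=a^{-1}$ it is $i-1\xrightarrow{a}i$.
\item If $w_i=s^*$ the arrow has label $s$. With $u=\hat w$, it points from $i-1$ to $i$ if $\bar u_{\le i-1}<u_{>i}$, and from $i$ to $i-1$ if $\bar u_{\le i-1}>u_{>i}$. If $i$ is a symmetry it points away from $J_w$.
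\end{itemize}
This is the quiver of the `canonically associated walk' $C_w$ of \cite[\S2.5]{BTCB}, where finite words are compared by reading as far as the first stop.

Choose automorphisms $\pi_i$ of $K$, for $i\in I$, with $\pi_j=\sigma_a\pi_i$ for every arrow $i\xrightarrow{a}j$. For a special loop $s$ put
\[
S(s,i)=K[x;\pi_i^{-1}\sigma_s\pi_i]\big/\ideal{x^2-\pi_i^{-1}(\beta_s)x+\pi_i^{-1}(\gamma_s)} .
\]
In the four types, the ring $R_w$ is
\[
\text{(a) } K,\qquad \text{(b) } S(s,k),\qquad \text{(c) } K[x,x^{-1};\pi_n^{-1}\pi_0],\qquad \text{(d) } S(s,k)*_KS(t,-m).
\]
In (d) the variable of the second factor is renamed $y$.

The monomials $1$ in (a), $1,x$ in (b), $x^j$ for $j\in\Z$ in (c), and the alternating monomials in $x,y$ in (d), form a left $K$-basis of $R_w$. In (d) they clearly span. To see that they are independent, take a $K$-space with these monomials as basis. It is the direct sum of the modules $K\mu\oplus Kx\mu=S(s,k)\otimes_KK\mu$, with $\mu$ not beginning with $x$, and similarly for $y$. So it is an $R_w$-module, in which each monomial $\mu$ sends the basis element $1$ to $\mu$.

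For a string or band $w$, the $R$-module $M(C_w)$ has generators $b_i=e_{\ell_i}b_i$, for $i\in I$, and relations
\begin{equation}\label{e:relations}
\begin{aligned}
ab_i&=b_j&&\text{for each arrow $i\xrightarrow{a}j$ of $Q_w$,}\\
ab_i&=0&&\text{if $a$ is ordinary and labels no arrow starting at $i$.}
\end{aligned}
\end{equation}
The right action of $R_w$ is specified in \cite[\S\S2.8--2.11]{BTCB} by $b_i\lambda=\pi_i(\lambda)b_i$ for $\lambda\in K$, together with
\begin{equation}\label{e:right}
\begin{aligned}
b_ix&=b_{2k+1-i}&&\text{for $i\le k$, in types (b) and (d),}\\
b_iy&=b_{-2m-1-i}&&\text{for $i\ge -m$, in type (d),}\\
b_ix&=b_{i-n}&&\text{for all $i$, in type (c).}
\end{aligned}
\end{equation}
That these rules define a bimodule will be proved in Lemma~\ref{l:bimodule}.

\section{Proof of the main theorem}
\subsection{Paired sets}
\begin{definition}
A \emph{paired set} is a set $E$ with an involution $\alpha\mapsto\bar\alpha$ and an automorphism $\tau_\alpha$ of $K$ for each $\alpha\in E$, subject to the following. If $\bar\alpha\ne\alpha$ then $\tau_{\bar\alpha}=\tau_\alpha^{-1}$, and we put $q_\alpha=x^2-1$. If $\bar\alpha=\alpha$ then a normal semisimple monic quadratic $q_\alpha\in K[x;\tau_\alpha]$ is given.

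An \emph{$E$-module} is a $K$-space $X=\bigoplus_{\alpha\in E}X_\alpha$ with an additive operator $\xi$ which maps $X_\alpha$ to $X_{\bar\alpha}$ by a $\tau_\alpha$-semilinear map, and satisfies $q_\alpha(\xi)=0$ on $X_\alpha$.
\end{definition}

Thus a two-element orbit carries a pair of mutually inverse semilinear bijections, and a fixed point carries a module for the semisimple ring $S_\alpha=K[x;\tau_\alpha]/\ideal{q_\alpha}$.

Let $D$ be a set with an involution, and let $f:D\to E$ commute with the involutions. A two-element orbit in $D$ is \emph{folded} if its image is one point. An \emph{orientation} of $f$ names one element of each folded orbit the \emph{source} and the other the \emph{target}. It makes $D$ a paired set: we take $\tau_d=\tau_{f(d)}^{-1}$ if $d$ is a target, $\tau_d=\tau_{f(d)}$ otherwise, and $q_d=q_{f(d)}$ if $d$ is fixed.

A $D$-module $(U,\zeta)$ then has a \emph{direct image} $f_*U$. This is the $E$-module with $(f_*U)_\alpha=\bigoplus_{f(d)=\alpha}U_d$ and
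\[
\xi|_{U_d}=\begin{cases}\beta-\gamma\zeta&\text{if $d$ is a target and $q_{f(d)}=x^2-\beta x+\gamma$,}\\ \zeta&\text{if $d$ is not a target.}\end{cases}
\]
In other words, for a source $d$ over $\alpha$, we make $U_d\oplus U_{\bar d}$ into the induced module $S_\alpha\otimes_KU_d$, with $\zeta v=x\otimes v$ for $v\in U_d$.

If $g:D'\to D$ is also oriented, then so is $fg$. An orbit folded by $fg$ is either folded by $g$, or mapped bijectively to an orbit folded by $f$, and it inherits a source in both cases. The maps $g$ and $fg$ give the same paired set $D'$, and $(fg)_*=f_*g_*$.

\subsection{Nets and local systems}
\begin{definition}
A \emph{net} $N=(E,L,p)$ consists of finite paired sets $E$ and $L$, a surjection $p:L\to E$, and a total order on each fibre of $p$. The map $p$ need not respect the involutions. A \emph{representation} $X$ of $N$ consists of
\begin{itemize}
\item[(i)] an $E$-module $(X,\xi)$;
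\item[(ii)] subspaces $F_c\subseteq X_{p(c)}$ for $c\in L$, which increase along each fibre and end with the whole of $X_{p(c)}$;
\item[(iii)] an operator $\eta$ making $\gr X=\bigoplus_{c\in L}\gr_cX$ an $L$-module, where $\gr_cX=F_c/F_{<c}$.
\end{itemize}
Here $F_{<c}$ is the preceding subspace, or $0$ if $c$ is first in its fibre. A \emph{morphism} is a homomorphism of $E$-modules $\theta$ which preserves the $F_c$ and such that $\gr\theta$ commutes with $\eta$.
\end{definition}

A morphism $\theta$ is an isomorphism as soon as $\gr\theta$ is bijective. An inequality between elements of $L$ always includes the assertion that they lie in one fibre.

Routes in $N$, and the order on half-routes, are defined as in \S\ref{s:words}. The set $W$ of routes has two involutions,
\[
(u^\flat)_i=\bar u_{1-i},\qquad (u^\sharp)_i=\bar u_{2-i},\qquad\text{with}\quad (u^\sharp)^\flat=u[1].
\]
Write $W_\flat$ and $W_\sharp$ for $W$ with these involutions. The maps
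\[
W_\flat\to E,\quad u\mapsto p(u_1),\qquad\text{and}\qquad W_\sharp\to L,\quad u\mapsto u_1,
\]
commute with the involutions. We orient them by declaring that, in a folded orbit,
\begin{equation}\label{e:orient}
\text{$u$ is a $\flat$-source}\iff u_{>0}<\bar u_{\le0},\qquad\qquad
\text{$u$ is a $\sharp$-source}\iff \bar u_{\le0}<u_{>1}.
\end{equation}
In each case the two half-routes start in the same fibre, are exchanged by the involution, and are different because $u$ is not fixed. So $W_\flat$ and $W_\sharp$ are paired sets.

\begin{definition}
A \emph{local system} for $N$ is a $K$-space $U=\bigoplus_{u\in W}U_u$ with operators $\zeta_\flat$ and $\zeta_\sharp$ making it a $W_\flat$-module and a $W_\sharp$-module. It defines a representation $\Phi U$ of $N$, as follows. The $E$-module is the direct image of $(U,\zeta_\flat)$. The filtrations are given by $F_c=\bigoplus_{u_1\le c}U_u$, so that $\gr_c\Phi U=\bigoplus_{u_1=c}U_u$. The $L$-module $\gr\Phi U$ is the direct image of $(U,\zeta_\sharp)$.
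\end{definition}

Clearly $\Phi$ is an additive functor. The support of a local system is stable under $\flat$ and $\sharp$, hence under shifts. A local system is the direct sum of its restrictions to the orbits of the group $\langle\flat,\sharp\rangle$. Our aim is to show that $\Phi$ is bijective on isomorphism classes of finite-dimensional objects.

\subsection{The derived net}
The \emph{derived net} of $N$ is $N'=(L,L',p')$, where
\[
L'=\{(c,d)\in L\times L\mid p(d)=\overline{p(c)}\},\qquad \overline{(c,d)}=(d,c),\qquad p'(c,d)=c,
\]
and the fibres of $p'$ are ordered by the second coordinate. We make $L'$ a paired set using the map
\[
f:L'\to E,\qquad (c,d)\mapsto p(c),
\]
oriented so that the sources are the pairs with $c<d$. Let $W'$ be the set of routes in $N'$.

\begin{lemma}\label{l:routes}
The formula $u'_i=(u_{2-i},\bar u_{1-i})$ defines a bijection $W\to W'$ which exchanges $\flat$ and $\sharp$. Under it, the oriented map $W_\sharp\to L$ becomes $W'_\flat\to L$, and the oriented map $W_\flat\to E$ becomes the composite of $W'_\sharp\to L'$ with $f$.
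\end{lemma}

\begin{proof}
A sequence of pairs $(c_i,d_i)$ in $L'$ is a route if and only if $d_i=\bar c_{i+1}$ for all $i$. So it is a route exactly when it is given by the stated formula, with $u_i=c_{2-i}$. The condition that the pairs lie in $L'$ is then \eqref{e:route} for $u$. Substitution gives $(u^\flat)'=(u')^\sharp$ and $(u^\sharp)'=(u')^\flat$, and $u'_1=(u_1,\bar u_0)$ gives the claims about the underlying maps.

It remains to compare orientations. Half-routes in $N'$ are ordered by their sequences of second coordinates. For $u'_{>0}$, $u'_{>1}$ and $\overline{u'}_{\le0}$ these sequences are $\bar u_{\le0}$, $\bar u_{\le-1}$ and $u_{>1}$ respectively. Hence by \eqref{e:orient}, $u'$ is a $\flat$-source if and only if $u$ is a $\sharp$-source.

Now let $u$ lie in a folded $\flat$-orbit. If $u_1\ne\bar u_0$, then $u$ is a $\flat$-source if and only if $u_1<\bar u_0$, that is, $u'_1$ is a source for $f$. If $u_1=\bar u_0$, then $u$ is a $\flat$-source if and only if $u_{>1}<\bar u_{\le-1}$, that is, $u'$ is a $\sharp$-source.
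\end{proof}

So a local system $U$ for $N$ is the same thing as a local system for $N'$, with the two operators exchanged. We write $\Phi'U$ for the representation of $N'$ which it defines.

\subsection{Derived representations}
Let $X$ be a representation of $N$. We construct a representation $\partial X$ of $N'$ whose underlying $L$-module is $(\gr X,\eta)$. Write $[z]_c$ for the class of $z\in F_c$ in $\gr_cX$, and let $\xi^{-1}$ denote preimage. For $(c,d)\in L'$ put
\[
G_{cd}=\begin{cases}[F_c\cap\xi F_d]_c&\text{if $d<c$,}\\ [F_c\cap\xi^{-1}F_d]_c&\text{otherwise.}\end{cases}
\]
If $p(c)\ne p(d)$ the two expressions agree, since then $\xi^2=1$ on the spaces concerned. If $d<c$, the quadratic relation gives $\xi F_d\subseteq\xi^{-1}F_c$. It follows that the $G_{cd}$ increase with $d$, and the last of them is $\gr_cX$. These are the filtrations of $\partial X$. Let $X_{cd}=G_{cd}/G_{c,<d}$ be their graded pieces.

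Call $(c,d)\in L'$ \emph{ascending} if $p(c)\neq p(d)$ or $c<d$. Every two-element orbit in $L'$ contains an ascending pair. If $(c,d)$ is ascending or $c=d$, put
\[
T=F_c\cap\xi^{-1}F_d,\qquad A=F_{<c}\cap\xi^{-1}F_d,\qquad B=F_c\cap\xi^{-1}F_{<d}.
\]
Thus $A$ and $B$ are the kernels on $T$ of the maps $z\mapsto[z]_c$ and $z\mapsto[\xi z]_d$. The definition of the filtrations gives
\begin{equation}\label{e:G}
\begin{aligned}
&G_{cd}=[T]_c,\quad G_{c,<d}=[B]_c,\quad G_{dc}=[\xi T]_d,\quad G_{d,<c}=[\xi A]_d&&\text{if $(c,d)$ is ascending,}\\
&G_{cc}=[T]_c,\quad G_{c,<c}=[\xi A]_c&&\text{if $c=d$.}
\end{aligned}
\end{equation}

In the ascending case the two maps induce surjections $T\to X_{cd}$ and $T\to X_{dc}$ with the same kernel $A+B$. So $\xi$ induces a semilinear bijection $X_{cd}\to X_{dc}$, as in Zassenhaus' Lemma. If $(d,c)$ is ascending too, it gives the inverse bijection.

If $c=d$, the quadratic relation shows that $T$ and $A+\xi A$ are $S_{p(c)}$-submodules of $X_{p(c)}$. So $X_{cc}\cong T/(A+\xi A)$ is an $S_{p(c)}$-module.

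These bijections, their inverses and these module structures make $\bigoplus X_{cd}$ an $L'$-module. This completes the definition of $\partial X$. Isomorphic representations clearly have isomorphic derived representations.

\begin{proposition}\label{p:derive}
For a representation $X$ and a local system $U$, we have $X\cong\Phi U$ if and only if $\partial X\cong\Phi'U$.
\end{proposition}

\begin{proof}
Let $U_{cd}$ be the sum of the $U_u$ with $u'_1=(c,d)$. These are the components of the $L'$-module $\gr\Phi'U$. By Lemma~\ref{l:routes}, the $L$-module underlying $\Phi'U$ is $\gr\Phi U$, and the $E$-module underlying $\Phi U$ is $f_*(\bigoplus U_{cd})$.

As a filtered $E$-module, $\Phi U$ is therefore a direct sum of pieces, one for each orbit in $L'$. A piece is either an $S_{p(c)}$-module $U_{cc}$, or $U_{cd}\oplus U_{dc}$ with $(c,d)$ ascending and $\xi:U_{cd}\to U_{dc}$ bijective. In each case $U_{cd}$ enters the filtration at $c$, and $U_{dc}$ enters at $d$.

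The filtrations of a derived representation, and the operator on their graded pieces, depend only on $\xi$ and the $F_c$, and can be computed one piece at a time. For the piece belonging to $(c,d)$ we have $T=U_{cd}$ and $A=B=0$. By \eqref{e:G} we obtain $\partial\Phi U=\Phi'U$, which proves one implication.

Conversely, let $\phi:\Phi'U\to\partial X$ be an isomorphism. Thus $\phi$ is an isomorphism of $L$-modules $\gr\Phi U\to\gr X$, it sends $U_{cd}$ into $G_{cd}$, and the induced maps $U_{cd}\to X_{cd}$ form a homomorphism of $L'$-modules. It suffices to find a homomorphism of $E$-modules $\theta:\Phi U\to X$ such that
\begin{equation}\label{e:lift}
\theta(v)\in F_c\quad\text{and}\quad[\theta(v)]_c=\phi(v)\qquad\text{for all $(c,d)\in L'$ and $v\in U_{cd}$.}
\end{equation}
Indeed, $\theta$ is then a morphism with $\gr\theta=\phi$, so an isomorphism. We define $\theta$ on each piece, with $T$ and $A$ now computed in $X$.

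(i) Suppose that $(c,d)$ is ascending, and let $v$ run through a basis of $U_{cd}$. Choose $z\in T$ with $[z]_c=\phi(v)$. Then $\phi(\xi v)$ and $[\xi z]_d$ have the same image in $X_{dc}$. So by \eqref{e:G} there is $z'\in A$ with $\phi(\xi v)=[\xi z+\xi z']_d$. Define a $K$-linear map on the piece by
\[
\theta(v)=z+z',\qquad\theta(\xi v)=\xi(z+z').
\]
It commutes with $\xi$, because $\xi$ satisfies the same quadratic relation on both sides. It satisfies \eqref{e:lift}, because $[z']_c=0$.

(ii) Suppose that $c=d$. Put $S=S_{p(c)}$, $\tau=\tau_{p(c)}$ and $q_{p(c)}=x^2-\beta x+\gamma$. Since $S$ is semisimple, the map $U_{cc}\to X_{cc}$ lifts to an $S$-linear map $\theta_0:U_{cc}\to T$. Then $\phi(v)-[\theta_0(v)]_c$ lies in $G_{c,<c}=[\xi A]_c$. By choosing its values on a basis, we find a $\tau^{-1}$-semilinear map $h:U_{cc}\to A$ with $[\xi h(v)]_c=\phi(v)-[\theta_0(v)]_c$ for all $v$. Put
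\[
\theta=\theta_0+\xi h+h\xi-\beta h .
\]
This is $S$-linear by Lemma~\ref{l:average}. It satisfies \eqref{e:lift}, because $h\xi-\beta h$ takes values in $A\subseteq F_{<c}$.
\end{proof}

\begin{theorem}\label{t:nets}
Every finite-dimensional representation $X$ of a net is isomorphic to $\Phi U$ for a local system $U$, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
Let $D=\{c\in L\mid\gr_cX\ne0\}$, so that $p(D)=\{\alpha\in E\mid X_\alpha\ne0\}$. We use induction, over all nets at once, on the non-negative integer $\dim X-|p(D)|$. The corresponding number for $\partial X$ is $\dim X-|D|$. So if $p$ is not injective on $D$, the assertion holds for $\partial X$, and hence for $X$ by Proposition~\ref{p:derive}.

Suppose that $p$ is injective on $D$. Then $X_{p(c)}=\gr_cX$ for $c\in D$. Let $W_D$ be the set of routes with all terms in $D$. The sets $D$ and $p(D)$ are stable under the involutions, so by \eqref{e:route} each element of $D$ has exactly one possible successor and one possible predecessor in $D$. Hence $u\mapsto u_1$ and $u\mapsto p(u_1)$ are bijections from $W_D$ to $D$ and to $p(D)$. In particular no orbit in $W_D$ is folded. Thus
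\[
U_u=X_{p(u_1)}\quad(u\in W_D),\qquad\zeta_\flat=\xi,\qquad\zeta_\sharp=\eta
\]
defines a local system with $\Phi U=X$.

If also $\Phi\tilde U\cong X$, then every route $u$ in the support of $\tilde U$ has $u_1\in D$. The support is stable under shifts, so it lies in $W_D$. Therefore $\tilde U$ is recovered from $\Phi\tilde U$ by the same formulas, and $\tilde U\cong U$.
\end{proof}

\subsection{The net of a semilinear clannish algebra}
Let $R$ be as in the Main Theorem. Let $Z_0\subseteq Z$ be the set of paths $ba$, with $a,b$ ordinary, for which $p(b^{-1})=p(a)$. Let $R_0$ be defined like $R$, but with $Z_0$ in place of $Z$. The $R$-modules are the $R_0$-modules annihilated by $Z$.

We make $N_R=(E_R,L_R,p)$ into a net by putting $\tau_\alpha=1$ for $\alpha\in E_R$, and
\[
\tau_{a^{-1}}=\sigma_a,\quad\tau_a=\sigma_a^{-1},\qquad\tau_{s^*}=\sigma_s,\quad q_{s^*}=q_s,\qquad\tau_o=1,\quad q_o=x^2-x\quad\text{($o$ a stop).}
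\]

\begin{lemma}\label{l:modules}
The category of $R_0$-modules is equivalent to the category of representations $X$ of $N_R$ such that $\eta$ vanishes on $\gr_oX$ for every stop $o$.
\end{lemma}

\begin{proof}
Given a module $M$, let $X_{(\ell,1)}$ and $X_{(\ell,-1)}$ be two copies of $e_\ell M$, exchanged by $\xi$. For a fibre $\{s^*\}$ the filtration has one step, and $\eta$ is the action of $s$. For a fibre $\{a<o<b^{-1}\}$ we have $ba\in Z_0$, and we take the filtration $\Ima a\subseteq\Ker b\subseteq e_\ell M$. If $a$ is absent we omit the first term, and if $b^{-1}$ is absent we put $F_o=e_\ell M$. For each ordinary arrow $a$, say with tail $\ell$, let $\eta$ be the bijection from $\gr_{a^{-1}}X=e_\ell M/\Ker a$ to $\gr_aX=\Ima a$ induced by $a$, together with its inverse.

Conversely, given $X$, identify $X_{(\ell,1)}$ with $X_{(\ell,-1)}$ using $\xi$, and call this space $e_\ell M$. Let a special loop $s$ act as $\eta$ on $\gr_{s^*}X$, and let an ordinary arrow $a$ act as the composite
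\[
X_{p(a^{-1})}\twoheadrightarrow\gr_{a^{-1}}X\xrightarrow{\ \eta\ }\gr_aX\hookrightarrow X_{p(a)} .
\]
This has kernel $F_{<a^{-1}}$ and image $F_a$. So the paths in $Z_0$ act as zero, and the two constructions are mutually inverse.
\end{proof}

Call a local system $U$ \emph{proper} if $\Phi U$ satisfies the condition in the lemma. If $u^\sharp\neq u$ and $u_1$ is a stop, then $\eta$ is injective on whichever of $U_u$ and $U_{u^\sharp}$ belongs to the source. Hence $U$ is proper if and only if $u^\sharp=u$ and $\zeta_\sharp U_u=0$ whenever $U_u\neq0$ and $u_1$ is a stop.

In particular, a route in the support of a finite-dimensional proper local system is periodic, and is symmetric about each of its stops. It is therefore a shift of $\hat w$ for a complete word $w$: either the route has no stops, or we take for $w$ the word between two consecutive stops. Write $O_w$ for the orbit of $\hat w$ under $\langle\flat,\sharp\rangle$. It consists of the routes $\hat w[i]$ and $\hat w[i]^\flat$. Two complete words have the same orbit if and only if they are equivalent.

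Let $w$ be complete and let $V$ be an $R_w$-module. For $i\in J_w$ let $b_i\otimes V$ be a copy of $V$, placed at the vertex $\ell_i$, with $\lambda(b_i\otimes v)=b_i\otimes\pi_i^{-1}(\lambda)v$. We let the arrows act on
\[
M(w,V)=\bigoplus_{i\in J_w}b_i\otimes V
\]
as follows.
\begin{itemize}
\item[(M1)] $a(b_i\otimes v)=b_j\otimes v$ for each arrow $i\xrightarrow{a}j$ of $Q_w$ with $i,j\in J_w$. In type (c) we include the arrow between $n-1$ and $n$, reading $b_n\otimes v$ as $b_0\otimes x^{-1}v$.
\item[(M2)] $s(b_k\otimes v)=b_k\otimes xv$ in types (b) and (d), and $t(b_{-m}\otimes v)=b_{-m}\otimes yv$ in type (d).
\item[(M3)] The remaining actions of ordinary arrows are zero. The remaining actions of special loops, at the heads of the arrows in (M1), are dictated by the quadratic relations.
\end{itemize}

\begin{lemma}\label{l:orbit}
The category of $R_w$-modules is equivalent to the category of proper local systems supported in $O_w$. If $V$ corresponds to $U$, then every $U_u$ with $u\in O_w$ has the same dimension as $V$, and $\Phi U$ corresponds to $M(w,V)$ under Lemma~\ref{l:modules}. In particular $M(w,V)$ is an $R_0$-module.
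\end{lemma}

\begin{proof}
Let $U$ be such a local system. The involution of $E_R$ has no fixed points, so $\zeta_\flat$ is just a $K$-linear identification of $U_{\hat w[i]}$ with $U_{\hat w[i]^\flat}$. Call this space $U_i$. Two integers give the same pair of routes exactly when they lie in one $G_w$-orbit, so the $U_i$ with $i\in J_w$ list these spaces without repetition.

Since $\hat w[i-1]^\sharp=\hat w[i]^\flat$, the operator $\zeta_\sharp$ consists of one datum for each $G_w$-orbit of edges. Consider the edge labelled $\hat w_i$.
\begin{itemize}
\item If $i$ is not a symmetry, the datum is a bijection between $U_{i-1}$ and $U_i$. It is $\sigma_a$-semilinear in the direction of the corresponding arrow of $Q_w$, where $a$ is the label of that arrow. For a $*$-letter this holds because \eqref{e:orient} is the rule used to orient $Q_w$.
\item If $i$ is a symmetry and $\hat w_i=s^*$, the datum is a $\sigma_s$-semilinear operator on $U_{i-1}=U_i$ annihilated by $q_s$.
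\item If $\hat w_i$ is a stop, there is no datum, as $U$ is proper.
\end{itemize}

Use the bijections along the interval $J_w$ to identify each $U_i$ with $b_i\otimes V$, for a single $K$-space $V$. The data left over are nothing in type (a), a quadratic operator $x$ in type (b), an invertible operator $x$ in type (c), and two quadratic operators $x,y$ in type (d). Written as in (M1) and (M2), they are exactly an $R_w$-module structure on $V$. Morphisms of local systems are likewise the $K$-linear maps between the spaces $V$ which commute with these operators. Finally, (M1)--(M3) restate the definition of $\Phi U$.
\end{proof}

\begin{lemma}\label{l:zero}
If $V\ne0$, then $Z$ annihilates $M(w,V)$ if and only if $w$ is relation-admissible.
\end{lemma}

\begin{proof}
Let $r\in Z$. If $r^*$ is not a word, then by the choice of signs $r$ has a subpath in $Z_0$. In this case $r$ acts as zero, and $r^*$ occurs in no word. So suppose that $r^*$ is a word.

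Write $r=a_n\dots a_1$ and $(r^*)^{-1}=c_1\dots c_n$, and let $U$ be the local system corresponding to $V$. We regard $U_u=U_{u^\flat}$ as a subspace of $M(w,V)$, so that $U_{u^\sharp}=U_{u[1]}$. The space at the tail of $r$ is the direct sum of the non-zero spaces $U_u$ with $u\in O_w$ and $p(u_1)=p(c_1)$. It is thus enough to prove the following for these $u$:
\[
\text{$r$ maps $U_u$ bijectively onto $U_{u[n]}$ if $u_1\dots u_n=c_1\dots c_n$, and to zero otherwise.}
\]

We prove this by induction on $n$, for all paths $r$ such that $r^*$ is a word and $a_1,a_n$ are ordinary. For $n=1$ it holds by construction, and the inductive step is immediate if $a_{n-1}$ is ordinary.

Suppose that $a_{n-1}=s$ is special. Then $a_{n-2}$ is ordinary, since otherwise three arrows would have the same tail. By induction we may assume that $u_1\dots u_{n-2}=c_1\dots c_{n-2}$. This forces $u_{n-1}=s^*$, and it remains to apply $a_ns$ to $U_{u[n-2]}$.

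The letters $a_{n-2}$ and $c_n=a_n^{-1}$ lie in the same fibre, so $a_na_{n-2}\in Z_0$, and $a_n$ kills $U_{u[n-2]}$. Also $sU_{u[n-2]}\subseteq U_{u[n-2]}+U_{u[n-1]}$. If $u_n\ne c_n$, then $a_n$ kills the second summand as well. If $u_n=c_n$, then $\bar u_{n-2}=a_{n-2}<a_n^{-1}=u_n$, so $u[n-2]$ is a $\sharp$-source. Then $s$ maps $U_{u[n-2]}$ bijectively onto $U_{u[n-1]}$, which $a_n$ maps bijectively onto $U_{u[n]}$.
\end{proof}

\subsection{Completion of the proof}
We first check that our modules are the ones in the Main Theorem.

\begin{lemma}\label{l:bimodule}
Let $w$ be a string or band. The rules of \S\ref{s:bimodules} determine a unique $R$-$R_w$-bimodule structure on $M(C_w)$. The $b_i$ with $i\in J_w$ form a right $R_w$-basis, and $M(C_w)\otimes_{R_w}V\cong M(w,V)$ for every $R_w$-module $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:zero}, $P=M(w,R_w)$ is an $R$-$R_w$-bimodule. It is free on the right on the elements $b_i=b_i\otimes1$ with $i\in J_w$, and $P\otimes_{R_w}V\cong M(w,V)$. We identify $P$ with $M(C_w)$.

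Use \eqref{e:right} to define $b_i\in P$ for the other $i\in I$. In types (b) and (d) this is a recursion on the distance from $i$ to $J_w$. The resulting elements are the products of the $b_j$, for $j\in J_w$, with the basis monomials of $R_w$, each product occurring once. So they form a $K$-basis of $P$.

By (M1)--(M3), the relations \eqref{e:relations} hold for $i\in J_w$. Right multiplication commutes with the action of $R$. The translation or reflections in \eqref{e:right} preserve the labelled quiver $Q_w$, except for the arrow at the centre of a reflection, and that arrow starts in $J_w$. So the relations hold for all $i\in I$, and there is a homomorphism $M(C_w)\to P$ sending $b_i$ to $b_i$.

The $b_i$ span $M(C_w)$ over $K$. Indeed, a special loop $s$ at $\ell_i$ labels an arrow of $Q_w$ incident with $i$, since $w$ is complete, and if this arrow is $j\to i$ then $sb_i=\beta_sb_i-\gamma_sb_j$. Hence the homomorphism is bijective.

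In $P$ we have $b_i\lambda=\pi_i'(\lambda)b_i$ for certain automorphisms $\pi'_i$, with $\pi_i'=\pi_i$ for $i\in J_w$. A relation $ab_i=b_j$ gives $\pi_j'=\sigma_a\pi_i'$, so $\pi'_i=\pi_i$ for all $i$. Thus $P$ obeys all the rules. They determine the right action, since the products $b_ix$ and $b_iy$ not listed in \eqref{e:right} follow from the quadratic relations in $R_w$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Extend $\Omega$ to a set $\Omega_0$ of representatives for the equivalence classes of complete words. By Theorem~\ref{t:nets} and Lemma~\ref{l:modules}, the isomorphism classes of finite-dimensional $R_0$-modules correspond bijectively to those of finite-dimensional proper local systems. Decompose the latter according to the orbits $O_w$ and apply Lemma~\ref{l:orbit}. We find that every finite-dimensional $R_0$-module is isomorphic to
\[
\bigoplus_{w\in\Omega_0}M(w,V_w)
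\]
for finite-dimensional $R_w$-modules $V_w$, almost all zero, which are unique up to isomorphism.

By Lemma~\ref{l:zero}, this is an $R$-module if and only if $V_w=0$ for all $w\notin\Omega$. By Lemma~\ref{l:bimodule}, it is then $\bigoplus_{w\in\Omega}M(C_w)\otimes_{R_w}V_w$. This bijection between isomorphism classes of finite-dimensional $R$-modules and of families $(V_w)_{w\in\Omega}$ respects direct sums. So it matches the indecomposable $R$-modules with the families having exactly one non-zero member, that member being indecomposable.
\end{proof}

\section{Examples}\label{s:examples}
\subsection{One semilinear operator}
Let $R=K[a;\sigma]$. The representation attached to a module $M$ records the subspaces $\Ima a$ and $\Ker a$ of $M$. In the derived representation, the two spaces $\Ima a$ and $M/\Ker a$ are identified by $\eta$, and their filtrations become the subspaces $\Ima a\cap\Ker a$ and $\Ima a^2$ of $\Ima a$. So on this part, derivation replaces $a$ by its restriction to $\Ima a$. The induction in Theorem~\ref{t:nets} thus specializes to a familiar proof that $M$ is a direct sum of nilpotent Jordan blocks (the strings) and a space on which $a$ is invertible (the band).

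\subsection{An idempotent and a square-zero matrix}
Let $K$ be a field and $R=K\langle a,s\rangle/\ideal{a^2,s^2-s}$, the algebra of \cite{CB88}. Here $q_s=x^2-x$ has zero constant term. When $K$ has two elements, no substitution $s\mapsto s-\mu$ changes this, but the Main Theorem applies over every field.

For instance, the string $s^*$ has $R_w\cong K\times K$, and gives the two modules of dimension one. The indecomposables of dimension two come from two bands. The asymmetric band $\dots s^*as^*a\dots$ gives one module for each non-zero value of the trace of $as$. The symmetric band $\dots s^*as^*a^{-1}s^*as^*a^{-1}\dots$ gives four more, from the one-dimensional modules for $K\langle x,y\rangle/\ideal{x^2-x,y^2-y}$.

\begin{thebibliography}{99}
\bibitem{BTCB} R.~Bennett-Tennenhaus and W.~Crawley-Boevey, Semilinear clannish algebras, \emph{Proc. Lond. Math. Soc.} (3) 129 (2024). Section numbers refer to arXiv:2204.12138.
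\bibitem{Bon} V.~M.~Bondarenko, Representations of bundles of semichained sets and their applications, \emph{Algebra i Analiz} 3 (1991), no.~5, 38--61.
\bibitem{BR} M.~C.~R.~Butler and C.~M.~Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras, \emph{Comm. Algebra} 15 (1987), 145--179.
\bibitem{CB88} W.~Crawley-Boevey, Functorial filtrations and the problem of an idempotent and a square-zero matrix, \emph{J. London Math. Soc.} (2) 38 (1988), 385--402.
\bibitem{CB89} W.~Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, \emph{J. London Math. Soc.} (2) 40 (1989), 9--30.
\bibitem{Deng} B.~Deng, On a problem of Nazarova and Roiter, \emph{Comment. Math. Helv.} 75 (2000), 368--409.
\bibitem{GP} I.~M.~Gelfand and V.~A.~Ponomarev, Indecomposable representations of the Lorentz group, \emph{Russian Math. Surveys} 23 (1968), no.~2, 1--58.
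\bibitem{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, Flat surfaces and stability structures, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 126 (2017), 247--318; arXiv:1409.8611.
\bibitem{Han} U.~Hansper, \emph{Classification of the indecomposable finite dimensional modules of clannish algebras}, PhD thesis, Universit\"at Bielefeld, 2022.
\bibitem{MY} J.~Muller and C.-F.~Yu, Twisted Gelfand-Ponomarev modules, arXiv:2603.12116 (2026).
\bibitem{NR} L.~A.~Nazarova and A.~V.~Roiter, A problem of I.~M.~Gelfand, \emph{Funktsional. Anal. i Prilozhen.} 7 (1973), no.~4, 54--69.
\bibitem{Rin} C.~M.~Ringel, The indecomposable representations of the dihedral 2-groups, \emph{Math. Ann.} 214 (1975), 19--34.
\end{thebibliography}

\end{document}
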